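# Detecting Technibaryon Dark Matter Through Two-Photon Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract**

When a symmetry removes its dipole moments and charge radius, a neutral technibaryon couples to photons first through its polarizabilities. The nuclear matrix elements of these operators have been assigned uncertainties as large as a factor of 81 in the rate. Here they are reduced to ordinary electromagnetic properties of the target. At zero momentum transfer they are given exactly by its photon momentum fraction and its electromagnetic mass. At finite momentum transfer, the effect of proton correlations is bounded by the Coulomb sum rule for any nuclear wave function. For an electric polarizability defined at 100 GeV, the rate in xenon at 10 keV is about four times that from the classical nuclear field, with an estimated full range of a factor of 2.4. The magnetic polarizability is usually neglected, but it is not velocity suppressed. Its matrix element is about half the electric one at 10 keV and comparable to it at 30 keV.

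## 1. Introduction

The lightest baryon of a new confining gauge theory is naturally long lived and may be the dark matter [1]. Any such particle will be called a technibaryon here. Bagnasco, Dine and Thomas [2] showed that an electroweak singlet technibaryon scatters from nuclei mainly by one-photon exchange. The coupling is a charge radius for a scalar and a magnetic moment for a fermion. They set the two-photon operators aside as subleading. For a compositeness scale near 1 TeV, their rates now exceed the limits by several orders of magnitude [3]. Interest has therefore moved to theories in which a symmetry forbids the one-photon couplings [4–6], leaving the two-photon operators as the leading electromagnetic interaction.

The rate from these operators is poorly known. Pospelov and ter Veldhuis [7] computed it in the classical Coulomb field of the nucleus, and Weiner and Yavin [8] found the recoil spectrum for a Gaussian charge distribution. The mixing of the scalar operator $F_{\mu\nu}F^{\mu\nu}$ into quark mass operators was added in Ref. [9]. Ovanesyan and Vecchi [10] then identified two unknowns, each potentially of order one: correlations between protons, and the two-photon matrix elements of a single nucleon. The lattice study of Ref. [5] allowed a factor of nine in the amplitude, citing nuclear excited states in particular. The order-one uncertainty is still quoted in current work [11]. In addition, the magnetic polarizability is usually dropped because the nucleus is a slowly moving charge.

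Both unknowns are addressed in this letter. The single-nucleon terms are dominated by a spin-two operator whose matrix element is known from the photon parton distribution. They are as large as the classical term at observable recoil energies, and they give the magnetic polarizability a coherent coupling. Proton correlations and nuclear excitations enter only through the variance of the electric field, which is positive and obeys a sum rule.

Several of the tools are borrowed. The separation into spin-zero and spin-two operators was used for gluonic polarizabilities in Ref. [12]. The relation between $F_{\mu\nu}F^{\mu\nu}$ and a change in $\alpha$ appears in Ref. [10] and in work on the equivalence principle [13]. Using self-energies to make a Coulomb energy positive is due to Onsager [14]. The new results are the two-photon amplitudes obtained with these tools, the bounds at finite momentum transfer, and the matching scale for a dipole transition.

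Nothing below depends on the details of the confining theory. Section 2 derives the amplitude for scalars. Section 3 extends it to fermions, where the magnetic term can dominate.

## 2. Scalar Technibaryons

Assume that P and T are conserved. In the rest frame of a heavy scalar field $\phi_v$ of mass $M$, the two-photon operators of dimension seven are

$$
{\cal L}=\tfrac12\,\phi_v^*\phi_v\left(\chi_E\,{\bf E}^2+\chi_M\,{\bf B}^2\right).\tag{1}
$$

Units are such that $e^2=4\pi\alpha$, with $\alpha\simeq1/137$. The operators are renormalized in the $\overline{\rm MS}$ scheme at a scale $\mu$. They include a factor $\zeta=\alpha(\mu)/\alpha$, so that Coulomb fields have their usual normalization.

Unless otherwise stated, $\mu=100$ GeV. A given model may also have quark and gluon operators at this scale, for example from Higgs exchange or from $W$ and $Z$ loops. These can be important. Their matrix elements are known [15], and their amplitudes should be added to the one found here.

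For a target at rest, averaged over its spin, define

$$
W_E(q)=\int d^3r\,e^{i{\bf q\cdot r}}\langle\tfrac12{\bf E}^2\rangle ,\qquad
W_M(q)=\int d^3r\,e^{i{\bf q\cdot r}}\langle\tfrac12{\bf B}^2\rangle .
$$

The spin-independent Born cross section on a nucleus of mass $m_N$ is

$$
\frac{d\sigma}{dE_R}=\frac{m_N\,U^2}{2\pi V^2},\qquad U=\chi_EW_E(q)+\chi_MW_M(q),\tag{2}
$$

where $V$ is the technibaryon speed and $E_R=q^2/2m_N$ is the recoil energy.

Consider first $q=0$, for any target of mass $m$. The sum $({\bf E}^2+{\bf B}^2)/2$ is the time component of the traceless photon stress tensor. Between covariantly normalized states this tensor has matrix element $2x_\gamma(p^\mu p^\nu-\frac14g^{\mu\nu}m^2)$, where $x_\gamma(\mu)$ is the fraction of the target's momentum carried by photons.

The difference $({\bf E}^2-{\bf B}^2)/2$ is the Maxwell Lagrangian. Multiplying it by $1+\eta$ shifts the mass by $-\eta$ times its integrated expectation value. After a rescaling of the photon field, the same change is $\delta\alpha=-\eta\alpha$. Therefore

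$$
W_{E,M}(0)=\tfrac12(t\pm s),\qquad t=\tfrac34\,\zeta\,x_\gamma m,\qquad s=\zeta\,\frac{\partial m}{\partial\ln\alpha(\mu)} .\tag{3}
$$

The derivative is taken with the other $\overline{\rm MS}$ parameters fixed. Equation (3) is exact in the strong interactions.

As a check, take a very heavy unit charge with form factor $G$ and Coulomb energy $E_C=(\alpha/\pi)\int dQ\,G^2$. Its equivalent photon spectrum gives

$$
x_\gamma=\frac{\alpha}{\pi}\int\frac{dQ^2}{Q^2}\,G^2\int_0^{Q/m}dx\left(1-\frac{x^2m^2}{Q^2}\right)=\frac{4E_C}{3m}.
$$

So $t=s=E_C$, and (3) returns $W_E=E_C$ and $W_M=0$, as it must.

For a nucleon, $t$ is considerably larger than $s$. Its coefficient in $U$ is $(\chi_E+\chi_M)/2$, which vanishes for the operator $F_{\mu\nu}F^{\mu\nu}$. It cannot vanish for a technibaryon with charged constituents, because the Baldin sum rule [16] gives $\chi_E+\chi_M=(2/\pi)\int d\omega\,\sigma_\gamma/\omega^2$, where $\sigma_\gamma$ is the technibaryon's photoabsorption cross section.

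The proton has $x_\gamma\simeq0.43\%$ at 100 GeV [17]. With $\zeta=1.07$ this gives $t_p=3.24$ MeV. The static Coulomb field accounts for only

$$
\epsilon=\frac{\alpha}{\pi}\int_0^\infty dk\,G_E^2=\frac{5\alpha\Lambda_D}{32}=0.96\ {\rm MeV},
$$

where $G_E=(1+k^2/\Lambda_D^2)^{-2}$ and $\Lambda_D=843$ MeV. Most of the rest is radiated by quarks, according to

$$
\frac{dt}{d\ln\mu}=\frac{\zeta^2\alpha m}{\pi}\sum_qe_q^2x_q\simeq2.4\ {\rm MeV}\sum_qe_q^2x_q .\tag{4}
$$

The sum over quark momentum fractions is about 0.16 for the proton and 0.12 for the neutron. Scaling $t_p-\epsilon$ by their ratio gives the estimate $t_n=1.7\pm0.3$ MeV. Integrating the published neutron photon distribution [18] would sharpen this.

The Born terms in the Cottingham formula contribute $0.53$ MeV to $s_p$ and $-0.21$ MeV to $s_n$ [19]. The scale dependence follows from the QED terms in the running of the QCD parameters. These are $-3\alpha e_q^2/2\pi$ in $d\ln m_q/d\ln\mu$ and $-\alpha\sum e_q^2/4\pi^2$ in $d\alpha_s^{-1}/d\ln\mu$. At leading order they give

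$$
\frac{ds}{d\ln\mu}=\frac{\alpha}{\pi}\sum_qe_q^2\left[\frac32\sigma_q-\frac{m-\sum_{q'}\sigma_{q'}}{2b}\right]\simeq0.04\ {\rm MeV}.\tag{5}
$$

Here $b=11-2n_f/3$, and $\sigma_q=\partial m/\partial\ln m_q\simeq18,35,45,62,62$ MeV for the five flavors. Evolution to 100 GeV adds about 0.2 MeV, so $s_p\simeq0.7$ MeV and $s_n\simeq0$. A common error of 0.5 MeV, comparable to the proton Born term, is assigned for the non-Born terms. This is an estimate and not a bound. The nucleon values of (3) are then

$$
w_E^p=1.97\ {\rm MeV},\qquad w_M^p=1.27\ {\rm MeV},\qquad w_E^n=w_M^n=0.85\ {\rm MeV}.\tag{6}
$$

Now consider a nucleus at finite $q$. To leading order in the nucleon velocities, ${\bf E}^2/2$ reduces to one-nucleon terms plus the two-proton term $\sum_{i<j}{\bf e}_i\cdot{\bf e}_j$ [10]. Here ${\bf e}_i={\bf e}({\bf r}-{\bf x}_i)$ is the Coulomb field of the proton at ${\bf x}_i$. The operator ${\bf B}^2/2$ has only one-nucleon terms at this order.

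Transfer the density ${\bf e}_i^2/2$, whose integral is $\epsilon$, from each one-proton term to the two-proton term. The latter becomes $\frac12{\cal E}^2$, with ${\cal E}=\sum_i{\bf e}_i$. The remaining one-nucleon terms have no Coulomb tail and follow the nucleon density. Write

$$
\tfrac12\langle{\cal E}^2\rangle=\tfrac12\langle{\cal E}\rangle^2+h(r),\qquad h=\tfrac12\left\langle({\cal E}-\langle{\cal E}\rangle)^2\right\rangle\ge0 ,
$$

and call the Fourier transforms of the two pieces $W_{\rm cl}$ and $W_{\rm fl}$. With $F_c$ the charge form factor of the nucleus,

$$
\begin{aligned}
W_E&=W_{\rm cl}(q)+W_{\rm fl}(q)+C_EF_c(q), & C_E&=Z(w_E^p-\epsilon)+(A-Z)w_E^n,\\
W_M&=C_MF_c(q), & C_M&=Zw_M^p+(A-Z)w_M^n .
\end{aligned}\tag{7}
$$

Since (1) is local in time, all intermediate nuclear states are already summed in (7). No energy denominators appear, so low-lying levels produce no resonant enhancement.

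The classical term depends only on the measured charge density. Let $Q(r)$ be the fraction of the charge within radius $r$. Gauss's law gives

$$
W_{\rm cl}=\frac{Z^2\alpha}{2}\int_0^\infty\frac{dr}{r^2}\,Q^2j_0(qr)
=\frac{Z^2\alpha}{2}\left[\langle r_>^{-1}\rangle-\frac{\pi q}{4}-\sum_{n\ge1}\frac{(-q^2)^n\langle r_>^{2n-1}\rangle}{(2n-1)(2n+1)!}\right].\tag{8}
$$

Here $r_>$ is the larger of two radii drawn independently from the charge distribution, so its cumulative distribution is $Q^2$. The series follows from $Q^2j_0=Q^2+(j_0-1)-(1-Q^2)(j_0-1)$ and $\int_0^\infty dx\,(j_0-1)/x^2=-\pi/4$.

For a uniform sphere $\langle r_>^k\rangle=6R^k/(k+6)$. With $x=qR$,

$$
W_{\rm cl}=\frac{3Z^2\alpha}{5R}\left[1-\frac{5\pi x}{24}+\frac{5x^2}{42}-\frac{x^4}{648}+\frac{x^6}{55440}-\cdots\right].\tag{9}
$$

The shape matters little: at fixed rms radius, even a Gaussian changes $W_{\rm cl}(0)$ by only 5%. The linear term makes $W_{\rm cl}$ fall much faster than $F_c$, which is why the one-nucleon terms become important.

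All dependence on proton correlations lies in $W_{\rm fl}=\int d^3r\,h(r)j_0(qr)$. Since $h\ge0$ and $-0.22\le j_0\le1$,

$$
-0.22\,W_{\rm fl}(0)\le W_{\rm fl}(q)\le W_{\rm fl}(0).\tag{10}
$$

Parseval's theorem gives

$$
W_{\rm fl}(0)=\frac{Z\alpha}{\pi}\int_0^\infty dk\,G_E^2\,S_L(k),\qquad
ZS_L=\langle|\hat\rho_{\bf k}|^2\rangle-|\langle\hat\rho_{\bf k}\rangle|^2,\tag{11}
$$

with $\hat\rho_{\bf k}=\sum_ie^{i{\bf k\cdot x}_i}$. Equations (10) and (11) hold for every nuclear wave function and every $q$.

The function $S_L$ is the inelastic Coulomb sum of electron scattering. It vanishes at $k=0$ and tends to one at large $k$. In the nuclei where it has been measured, it is at or below one within errors [20]. If the same is true of xenon, then $W_{\rm fl}(0)\le Z\epsilon=52$ MeV, compared with $W_{\rm cl}(0)=408$ MeV. Correlations can then move the forward amplitude by at most 13% of the classical term.

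A sharper bound follows if proton density fluctuations do not exceed those of independent particles. The assumption is that, for real $f$,

$$
{\rm Var}\sum_if({\bf x}_i)\le\int d^3x\,\rho_p\,f^2 ,\tag{12}
$$

where $\rho_p$ is the proton density. This holds for every Slater determinant, since the variance is then ${\rm tr}\,Pf^2-{\rm tr}\,(PfP)^2$, with $P$ the projector on occupied orbitals. It can fail in strongly deformed nuclei, for which (10) should be used.

Applying (12) to each component of ${\bf e}$ gives $0\le h\le h_0$, where $h_0=\frac12\int d^3x\,\rho_p({\bf x})\,{\bf e}^2({\bf r}-{\bf x})$. The transform of $h_0$ follows from (8) applied to one proton, for which $\langle r_>^{-1}\rangle=5\Lambda_D/16$ and $\langle r_>\rangle=63/16\Lambda_D$:

$$
W_0(q)=Z\epsilon\,\frac{F_c}{G_E}\left[1-\frac{4\pi q}{5\Lambda_D}+\frac{21q^2}{10\Lambda_D^2}-\cdots\right].
$$

Because $|h-h_0/2|\le h_0/2$, the difference between $W_{\rm fl}$ and $W_0/2$ is at most $\frac12\int d^3r\,h_0|j_0|$. The Schwarz inequality and the identity $j_0^2(qr)=(2q^2)^{-1}\int_0^{2q}dk\,k\,j_0(kr)$ then give

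$$
\left|W_{\rm fl}(q)-\tfrac12W_0(q)\right|\le\frac12\left[\frac{Z\epsilon}{2q^2}\int_0^{2q}dk\,k\,W_0(k)\right]^{1/2}.\tag{13}
$$

Both the center and the width of this interval are fixed by measured form factors.

Equation (7) omits two-nucleon magnetic and meson-exchange terms, the modification of nucleon structure by binding, and the neutron skin. By power counting each is a few percent of $C_{E,M}$, and 10 MeV is allowed for them in xenon. The errors on $s$ and $t_n$ contribute 33 MeV and 12 MeV. Adding the three in quadrature gives, for $^{131}$Xe,

$$
C_E=(120+24L\pm36)\ {\rm MeV},\qquad C_M=(134+19L\pm36)\ {\rm MeV},\tag{14}
$$

where $L=\ln(\mu/100\ {\rm GeV})$.

The table gives the matrix elements in MeV for a uniform sphere with $R=6.17$ fm, for which $x=0.488\,(E_R/{\rm keV})^{1/2}$. The first error on $W_E$ is the bound (13), evaluated with a five-point Simpson rule. The second comes from (14).

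| $E_R$ (keV) | $F_c$ | $W_{\rm cl}$ | $W_{\rm fl}$ | $W_E$ | $W_M$ |
|---|---|---|---|---|---|
| 0 | 1 | 408 | 26 ± 26 | 554 ± 26 ± 36 | 134 ± 36 |
| 5 | 0.886 | 174 | 21 ± 22 | 301 ± 22 ± 32 | 119 ± 32 |
| 10 | 0.781 | 108 | 18 ± 19 | 219 ± 19 ± 28 | 105 ± 28 |
| 20 | 0.598 | 43 | 13 ± 15 | 127 ± 15 ± 22 | 80 ± 22 |
| 30 | 0.445 | 12 | 9 ± 12 | 74 ± 12 ± 16 | 60 ± 16 |

If (12) is replaced by $S_L\le1$, the bound (10) places $W_{\rm fl}$ between $-11$ and $52$ MeV at all energies.

For $\chi_M=0$ the rate exceeds the classical one by a factor of about 4 at 10 keV and 9 at 20 keV. With the two errors added linearly, the highest and lowest rates at 10 keV differ by a factor of 2.4.

Ref. [5] writes the matrix element as $3Z^2\alpha M_F^A/(1.2A^{1/3}\,{\rm fm})$ and takes $1/3<M_F^A<3$. Identifying that quantity with $4W_E/F_c$ gives $M_F^A=1.07\pm0.12$ at zero recoil and $0.54\pm0.12$ at 10 keV.

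For halo density $\rho$, the rate per unit detector mass is $\rho U^2/2\pi MV_0$. Here $1/V_0$ is the halo average of $1/V$, counting only particles fast enough to produce the recoil. In the units of Ref. [2],

$$
\frac{dR}{dm\,dE_R}\simeq2.5\times10^{-13}\left(\frac{U}{100\ {\rm MeV\,TeV^{-3}}}\right)^2M_{\rm TeV}^{-1}\,\rho_{.3}\,V_{320}^{-1}\ ({\rm kg\ keV\ day})^{-1},\tag{15}
$$

with $M$, $\rho$ and $V_0$ in units of 1 TeV, 0.3 GeV cm$^{-3}$ and 320 km s$^{-1}$. Inserting the charge radius amplitude $U=4\pi Z\alpha/(1\ {\rm TeV})^2$ reproduces the germanium rate $2\times10^{-4}$ of Ref. [2].

As an example, the $SU(4)$ lattice result [5] at its lighter fermion mass corresponds to $\chi_E=5.3/M^3$. For $M=300$ GeV this coupling alone gives $1.6\times10^{-7}$ (kg keV day)$^{-1}$ in xenon at 10 keV.

Other interactions cannot cancel this signal. If protons and neutrons have the same distribution, a charge radius or a momentum-independent nucleon coupling adds a constant to $U/F_c$. So do $C_E$ and $C_M$. But $(W_{\rm cl}+W_{\rm fl})/F_c$ is $219\pm24$ MeV at 5 keV and $46\pm26$ MeV at 30 keV, a difference of more than 120 MeV. Whatever the constant, the total amplitude therefore obeys

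$$
|U|\ge(60\ {\rm MeV})\,|\chi_E|\,F_c\tag{16}
$$

at one of these two energies. Incomplete cancellation was seen with model form factors in Ref. [10]. Equation (16) holds for all wave functions satisfying (12), and it is independent of the nucleon inputs (6).

## 3. Fermionic Technibaryons

For spin $\frac12$, the only additional rotational invariant built from the spin and two undifferentiated fields is ${\bf S}\cdot({\bf E}\times{\bf B})$, which violates parity. The results of Section 2 therefore apply unchanged. Higher spins allow tensor polarizabilities. Those amplitudes, like dipole amplitudes, are traceless in the technibaryon spin and do not interfere with $U$ in an unpolarized halo. They can only add to the rate (15).

The magnetic term is of particular interest for fermions. The parity of Ref. [6] forbids diagonal dipole moments but allows transition moments. A coupling $\mu_T\,\boldsymbol\sigma\cdot{\bf B}$ to a state heavier by $\delta\ll M$ gives

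$$
\chi_M(\omega)=\frac{2\mu_T^2}{\delta}\,\frac{\delta^2}{\delta^2-\omega^2}\tag{17}
$$

at photon frequency $\omega$. The accompanying electric polarizability is smaller by a factor of order $\delta/M$.

In this case the appropriate scale $\mu$ can be calculated. It is the scale at which (1), with no additional spin-two quark operator, reproduces the photon loop weighted by (17). Take $\delta$ above the hadronic scale and well below both $m_Z$ and the compositeness scale.

At large Euclidean momentum $k$, the spin-two part of the forward Compton amplitude has the tree-level form [21]

$$
T_{\mu\nu}\propto\frac1{k^2}\left[(\Pi O\Pi)_{\mu\nu}+\Pi_{\mu\nu}\frac{k\cdot O\cdot k}{k^2}\right].
$$

Here $\Pi_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$, and $O_{\mu\nu}=\delta_{\mu4}\delta_{\nu4}-\frac14\delta_{\mu\nu}$ for a nucleon at rest. With $c=k_4^2/k^2$, the bracket has trace $2c-\frac12$ and 44 component $(1-c)/2$.

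The photon correlator in the nucleon is $D_{\mu\nu}\propto T_{\mu\nu}/k^4$. The integrand for ${\bf E}^2$ is $-(k_4^2\,{\rm tr}D+k^2D_{44})$, and that for ${\bf B}^2-{\bf E}^2$ is $k^2\,{\rm tr}D$. Up to a common factor, the electric and magnetic loops are thus $\int d^4k\,P_{E,M}(c)/k^4$, with

$$
P_E=c^2-\tfrac12c+\tfrac14,\qquad P_M=c^2-\tfrac32c+\tfrac12 .
$$

The frequency dependence in (17) inserts $\delta^2/(\delta^2+ck^2)$. In the radial integral this is equivalent to a cutoff at $k=\delta/\sqrt c$. The equivalent angle-independent cutoff $k_c$ therefore satisfies

$$
\ln\frac{k_c}{\delta}=-\frac{\langle P\ln c\rangle}{2\langle P\rangle}.
$$

On the three-sphere, $\langle c^n\rangle=\Gamma(n+\frac12)/\sqrt\pi\,\Gamma(n+2)$. This equals $1,\frac14,\frac18$ for $n=0,1,2$, so $\langle P_E\rangle=\langle P_M\rangle=\frac14$. Differentiating in $n$ gives $\langle c^n\ln c\rangle/\langle c^n\rangle+2\ln2=-1,\frac12,\frac56$. Hence $\ln(k_c/2\delta)$ is $\frac76$ for a magnetic transition and $\frac5{12}$ for an electric one.

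It remains to convert the cutoff to the $\overline{\rm MS}$ scheme. In the photon distribution of Ref. [17], the virtuality is integrated up to $\mu^2/(1-z)$ with weight $1+(1-z)^2$, and a term $z^2$ is subtracted. The momentum fraction therefore contains

$$
\int_0^1dz\left\{\left[1+(1-z)^2\right]\ln\frac{\mu^2}{1-z}-z^2\right\}=\frac43\left(\ln\mu^2+\frac7{12}\right).
$$

So $\mu=e^{-7/24}k_c$, and the matching scales are

$$
\mu_M=2e^{7/8}\,\delta\simeq4.8\,\delta,\qquad\mu_E=2e^{1/8}\,\delta\simeq2.3\,\delta .\tag{18}
$$

These hold to leading order in $\alpha_s$ and in the ratios of scales. The spin-zero terms have their own matching constants, but they run slowly and the difference is comparable to or smaller than the error assigned to $s$.

Equations (14), (17) and (18) give the elastic amplitude on xenon in terms of the transition moment and the splitting:

$$
U=\frac{2\mu_T^2}{\delta}\left[134+19\ln\frac{\delta}{21\ {\rm GeV}}\pm36\right]{\rm MeV}\times F_c(q).\tag{19}
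$$

For $\mu_T=e/\Lambda$, $\delta=2$ GeV and $E_R=10$ keV,

$$
\frac{dR}{dm\,dE_R}\simeq1\times10^{-9}\,\Lambda_{\rm TeV}^{-4}\,M_{\rm TeV}^{-1}\,\rho_{.3}\,V_{320}^{-1}\ ({\rm kg\ keV\ day})^{-1}.
$$

This is $4\times10^{-7}$ (kg keV day)$^{-1}$ for $\Lambda=M=300$ GeV. The classical motional field would give only $W_M\sim V^2W_{\rm cl}$, an amplitude more than five orders of magnitude smaller.

## 4. Conclusions

The two-photon operators left aside in Ref. [2] have matrix elements that can be expressed through ordinary electromagnetic data. The forward relation (3) is exact. The decomposition (7) holds at leading order in nucleon velocities. Within it, the bound (10) holds for any wave function, while (13) and (16) require the fluctuation condition (12).

For an electric polarizability at 100 GeV, the xenon rate at 10 keV is about four times the classical value. Its range is reduced from a factor of 81 to about 2.4. That range includes estimated hadronic errors. The largest comes from the isoscalar electromagnetic mass of the nucleon, which could be computed on the lattice without any nuclear input.

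The two polarizabilities can be told apart in principle. The magnetic one scatters like an ordinary spin-independent interaction, with a neutron coupling roughly two thirds of the proton's. The electric one has a steeper spectrum and grows faster with nuclear charge. The values of $(W_{\rm cl}(0),C_E,C_M)$ in MeV are $(63,37,42)$ for argon, $(169,67,75)$ for germanium and $(408,120,134)$ for xenon. Since the nuclear shape is now bounded, a measured spectrum would determine $|\chi_E|$ even in the presence of unknown contact interactions.
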